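\documentclass[10pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\mcal}[1]{\mathcal{#1}}
\DeclareMathOperator{\sing}{Sing}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator*{\colim}{colim}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title[Vanishing for Reduced Real Cycles]{A Short Proof of the Vanishing Theorem for Reduced Real Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Heller and Voineagu that the reduced Lawson homology of a quasi-projective real variety vanishes above its dimension. Proper descent and rigidity identify the homotopy of the space of reduced cycles with the homology of a complex of algebraic cycles modulo norms. This complex is zero locally in the \'etale topology, so the vanishing follows from the mod-2 Beilinson-Lichtenbaum theorem by two long exact sequences. The proof uses no equivariant homotopy theory, no cocycle spaces and no comparison of cycle maps.
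\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a quasi-projective variety $X$ over $\R$ and an integer $q\geq 0$. The $q$-cycles on $X_{\C}$ form a topological group $\mcal{Z}_{q}(X_{\C})$, on which conjugation defines an action of $G=Gal(\C/\R)$. Dividing the invariant cycles by the averaged ones, those which can be written $\alpha+\overline{\alpha}$, gives the space of reduced cycles
\begin{equation*}
\mcal{R}_{q}(X)=\mcal{Z}_{q}(X_{\C})^{G}/\mcal{Z}_{q}(X_{\C})^{av}.
\end{equation*}
Its homotopy groups are Teh's reduced Lawson homology groups $RL_{q}H_{q+k}(X)=\pi_{k}\mcal{R}_{q}(X)$. For $q=0$ and $X$ projective they are the mod-2 homology groups of $X(\R)$ \cite{Teh:real}. Lam \cite{Lam} found that $\pi_{k}\mcal{R}_{q}(\mathbb{P}^{n}_{\R})$ is $\Z/2$ for $0\leq k\leq n-q$ and zero otherwise, and Teh \cite{Teh:HT} obtained vanishing in degrees $k\geq 3$ for divisors on a smooth projective variety. Heller and Voineagu then proved the following general result, which Lam's computation shows to be sharp.

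\begin{theorem}[{\cite[Theorem 1.1]{HV}}]\label{main}
For every quasi-projective real variety $X$, the group $\pi_{k}\mcal{R}_{q}(X)$ is zero whenever $k\geq \dim X-q+1$.
\end{theorem}

See \cite{HV:filt} for applications. The proof in \cite{HV}, the only earlier one known to us, passes by duality from cycles to cocycles and compares algebraic cocycles with topological ones. This requires matching the cycle maps to Bredon, Borel and \'etale cohomology, and then computing the homotopy of the reduced topological cocycles by an induction over equivariant cells. The passage between presheaves and spaces rests on tractable monoids and on fibration sequences of topological groups.

The purpose of this paper is to prove Theorem \ref{main} without any of these steps. Write $r(X)$ for the presheaf of equidimensional families of $q$-cycles on $X$, taken modulo norms from $X_{\C}$. We first move the whole problem into algebra.

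\begin{theorem}\label{comp}
For every quasi-projective real variety $X$ and every $k\geq 0$,
\begin{equation*}
\pi_{k}\mcal{R}_{q}(X)\cong H_{k}\big(r(X)(\Delta^{\bullet})\big).
\end{equation*}
\end{theorem}

The point here is that $\mcal{R}_{q}(X)$ is killed by $2$, so it is a quotient of the space of \emph{effective} real cycles. In bounded degree the quotient map is proper, and proper descent takes the place of all group completion and fibration theorems.

The second observation is that $r(W)=0$ for every complex variety $W$. Hence the complex $W\mapsto r(W)(\Delta^{\bullet})$ is \'etale locally zero, and there is nothing to compute on the \'etale side. It has a resolution by three motivic complexes, and the Beilinson-Lichtenbaum theorem for these gives Theorem \ref{main}. As in \cite{HV}, the one deep arithmetic input is thus Voevodsky's solution of the Milnor conjecture \cite{Voev}. Remark \ref{h90} explains why some input of this kind is to be expected.

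These two observations are our contribution, and the remaining ideas are older. The functor $F(\Delta^{\bullet}_{top})$, its recognition principle and its use with rigidity are due to Friedlander and Walker \cite{FW:comp, FW:real, FW:rat}, following Suslin and Voevodsky \cite{SV:sing}. They are applied to real cycles in \cite[\S\S 4--5]{HV}. The norm sequence (\ref{four}) splices two short exact sequences used for cocycles in \cite[\S 6]{HV}, where the presheaf $r$ is also defined and a cocycle version of Theorem \ref{comp} is sketched. No result of \cite{HV} is assumed below.

The paper is arranged as follows. Section \ref{sec:desc} gives short proofs of the two facts we need about $F(\Delta^{\bullet}_{top})$. Section \ref{sec:cyc} proves Theorem \ref{comp}, and Section \ref{sec:van} proves Theorem \ref{main}. Quoted results are stated where they are used.

\medskip
\textit{Notation:} $Sch/\R$ is the category of quasi-projective $\R$-schemes and $Sm/\R$ is the full subcategory of smooth ones. A variety is a reduced object of $Sch/\R$. The algebraic and topological simplices are $\Delta^{n}\cong\A^{n}_{\R}$ and $\Delta^{n}_{top}$. We identify a simplicial abelian group with its chain complex. The integer $q$ is fixed throughout.

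\section{Descent and Rigidity}\label{sec:desc}

\subsection{Cohomological descent}
Call a continuous map $g:A\to B$ a \textit{descent map} if it is of universal cohomological descent. We use only the following properties, for which see \cite[\S 5.3, especially 5.3.5]{Del}.
\begin{enumerate}
\item Descent maps are the covers of a Grothendieck topology on spaces. Proper surjections and maps with local sections are descent maps.
\item If $g$ is a descent map with \v{C}ech nerve $A_{\bullet}$, so that $A_{n}$ is the $(n+1)$-fold fiber power of $A$ over $B$, then the map $H^{*}(B;\Z/2)\to H^{*}(A_{\bullet};\Z/2)$ of sheaf cohomology groups is an isomorphism.
\end{enumerate}

\begin{lemma}\label{lift}
Let $g:A\to B$ be a descent map such that $B$ and all the $A_{n}$ are disjoint unions of semialgebraic sets. Then the inclusion $g(\sing A)\subseteq\sing B$ is an isomorphism on mod-2 homology.
\end{lemma}
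\begin{proof}
These spaces are metrizable and locally contractible, so singular cochains compute their sheaf cohomology functorially. By (2), the augmentation from the bisimplicial set $\sing A_{\bullet}$ to $\sing B$ is an isomorphism on mod-2 cohomology, and hence on mod-2 homology. For each $m$, the simplicial set $\sing_{m}A_{\bullet}$ is the \v{C}ech nerve of the map of sets $\sing_{m}A\to\sing_{m}B$, so it is homotopy equivalent to the image of that map. Thus $\sing A_{\bullet}\to g(\sing A)$ is a weak equivalence.
\end{proof}

\subsection{Recognition principle}
For a presheaf $F$ on $Sch/\R$ define the simplicial object $F^{top}=F(\Delta^{\bullet}_{top})$ by
\begin{equation*}
F^{top}_{n}=\colim_{f:\Delta^{n}_{top}\to V(\R)}F(V),
\end{equation*}
where $V$ ranges over $Sch/\R$ and $f$ is continuous. The colimit is filtered, because $Sch/\R$ has finite limits and $V\mapsto V(\R)$ preserves them. Therefore $F\mapsto F^{top}$ preserves colimits and finite limits. It sends constant presheaves to constant simplicial objects, and the presheaf represented by $V$ to $\sing V(\R)$.

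\begin{definition}
A family $\{U_{i}\to V\}$ in $Sch/\R$ is a \textit{real cover} if $\coprod U_{i}(\R)\to V(\R)$ is a descent map. A presheaf of $\Z/2$-modules is \textit{negligible} if each of its sections vanishes on some real cover.
\end{definition}

Real covers form a pretopology, called $uad$ in \cite{HV}. Negligible presheaves are those with zero sheafification, so they are closed under subobjects and direct sums. A proper morphism which is surjective on real points is a real cover. So is a family of \'etale morphisms to a smooth scheme which is jointly surjective on real points, and so is the empty family if $V(\R)=\varnothing$. Every $V$ has a proper real cover by a smooth scheme: resolve the singularities of $V_{red}$ and add, by induction on dimension, such a cover of its singular locus.

\begin{lemma}[cf.\ {\cite[\S 2]{FW:rat}}]\label{recog}
If $F$ is negligible then $F^{top}$ is acyclic.
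\end{lemma}
\begin{proof}
Write $\Z/2[V]$ for the free presheaf of $\Z/2$-modules on $V$. For a real cover $\mcal{U}=\{U_{i}\to V\}$ put
\begin{equation*}
Q_{\mcal{U}}=\coker\Big(\bigoplus_{i}\Z/2[U_{i}]\to\Z/2[V]\Big).
\end{equation*}
This presheaf is negligible, since the class of a morphism $W\to V$ vanishes on the pull-back of $\mcal{U}$ to $W$. The complex $Q_{\mcal{U}}^{top}$ consists of the mod-2 singular chains of $V(\R)$ modulo the simplices which lift to some $U_{i}(\R)$. It is acyclic by Lemma \ref{lift}.

A section of $F$ which vanishes on $\mcal{U}$ lies in the image of a map $Q_{\mcal{U}}\to F$. Hence there is an exact sequence $0\to F'\to\bigoplus Q_{\mcal{U}}\to F\to 0$, in which $F'$ is again negligible. It gives $H_{0}(F^{top})=0$ and $H_{k}(F^{top})\cong H_{k-1}((F')^{top})$ for $k>0$. We conclude by induction on $k$, for all negligible presheaves at once.
\end{proof}

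\subsection{Rigidity}
We use Suslin's rigidity theorem in the following form (\cite[\S 4]{SV:sing}, \cite[Lemma 3.8]{FW:real}). Let $H$ be a homotopy invariant presheaf of $\Z/2$-modules with transfers on $Sm/\R$. If $s\in H(V)$ vanishes at a point $x\in V(\R)$, then $s$ vanishes on some \'etale $U\to V$ which has a real point over $x$.

\begin{proposition}\label{rigid}
Let $F$ be a presheaf of $\Z/2$-modules on $Sch/\R$ whose restriction to $Sm/\R$ has transfers. Then $H_{k}(F^{top})\cong H_{k}(F(\Delta^{\bullet}))$ for all $k$.
\end{proposition}
\begin{proof}
Put $F_{m}=F(-\times\Delta^{m})$ and let $A_{m}$ be the constant presheaf with value $F(\Delta^{m})$. Regard $F$ as a constant simplicial presheaf. It suffices to show that the two maps
\begin{equation*}
F^{top}\longrightarrow (F_{\bullet})^{top}\longleftarrow (A_{\bullet})^{top}
\end{equation*}
given by pull-back induce quasi-isomorphisms of total complexes.

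For the first map, identify $\Delta^{m}$ with $\A^{m}$. Restriction to the origin is a left inverse of $F\to F_{m}$. For $t\in\A^{1}(V)$, pull-back along $(v,y)\mapsto(v,t(v)y)$ acts on $F_{m}(V)$. This defines a map $\A^{1}\times F_{m}\to F_{m}$, and so a map $\sing\R\times (F_{m})^{top}\to (F_{m})^{top}$. A path from $0$ to $1$ now shows that the left inverse is a homotopy inverse. Thus $F^{top}\to (F_{m})^{top}$ is a homotopy equivalence for each $m$.

For the second map, let $H=H_{j}(F_{\bullet})$. On $Sm/\R$ this presheaf has transfers and is homotopy invariant \cite[Corollary 2.19]{MVW}. The presheaf $H_{j}(A_{\bullet})$ is constant with value $H(\R)$. The kernel of $H_{j}(A_{\bullet})\to H$ is negligible, since it is zero on every scheme with a real point. The cokernel is negligible too. Indeed it is enough to treat $s\in H(V)$ with $V$ smooth, and rigidity applied to $s-s(x)$ for each $x\in V(\R)$ gives a real cover on whose members $s$ is constant. By Lemma \ref{recog}, $H_{j}(A_{\bullet})^{top}\to H_{j}(F_{\bullet})^{top}$ is a quasi-isomorphism for all $j$. Since $(-)^{top}$ is exact, the second map is an isomorphism on the $E^{2}$-pages of the spectral sequences of the two double complexes.
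\end{proof}

\section{Spaces of Reduced Cycles}\label{sec:cyc}

\subsection{Reduced equidimensional cycles}
For smooth $V$, let $z(X)(V)$ be the free $\Z/2$-module on the integral closed subschemes $Z\subseteq V\times X$ which dominate a component of $V$ and whose nonempty fibers have pure dimension $q$. In the usual notation $z(X)=z_{equi}(X,q)\otimes\Z/2$. This is a presheaf with transfers on $Sm/\R$, covariant in $X$ for proper maps and contravariant for \'etale maps \cite{SV:rel}, \cite[Lecture 16]{MVW}. The localization theorem \cite[Theorem 5.11]{FV}, reduced modulo $2$, says that for a closed subvariety $Y\subseteq X$ the restriction
\begin{equation}\label{loc}
\big(z(X)/z(Y)\big)(\Delta^{\bullet})\to z(X\setminus Y)(\Delta^{\bullet})
\end{equation}
is a quasi-isomorphism.

\begin{definition}
View $X_{\C}$ as a real variety with projection $p:X_{\C}\to X$. Define the presheaf with transfers $r(X)=\coker\big(p_{*}:z(X_{\C})\to z(X)\big)$.
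\end{definition}

\begin{lemma}\label{norm}
Let $X$ be a real variety and $Y\subseteq X$ a closed subvariety.
\begin{enumerate}
\item The following sequence of presheaves is exact:
\begin{equation}\label{four}
0\to z(X)\xrightarrow{p^{*}}z(X_{\C})\xrightarrow{p_{*}}z(X)\to r(X)\to 0.
\end{equation}
\item If $X$ is a scheme over $\C$ then $r(X)=0$.
\item The map $r(Y)\to r(X)$ is injective, and $\big(r(X)/r(Y)\big)(\Delta^{\bullet})\to r(X\setminus Y)(\Delta^{\bullet})$ is a quasi-isomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
As $Z$ runs through the basis of $z(X)(V)$, the components of the $Z_{\C}$ run through the basis of $z(X_{\C})(V)$. So (\ref{four}), evaluated on $V$, is a direct sum indexed by these $Z$. According as $Z_{\C}$ has one component or two, the summand is
\begin{equation*}
\Z/2\xrightarrow{1}\Z/2\xrightarrow{0}\Z/2\xrightarrow{1}\Z/2
\qquad\text{or}\qquad
\Z/2\xrightarrow{diag}(\Z/2)^{2}\xrightarrow{sum}\Z/2\to 0.
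\end{equation*}
This proves (1). It also proves (2), where only the second case occurs. The sequence for $Y$ consists of the summands with $Z\subseteq V\times Y$. It therefore injects into the sequence for $X$, with exact quotient. Map this quotient to the sequence for $X\setminus Y$ and evaluate on $\Delta^{\bullet}$. The first three maps are quasi-isomorphisms by (\ref{loc}), hence so is the fourth.
\end{proof}

\subsection{Chow monoids}
For the rest of this section fix a projective closure $\overline{X}$ of $X$ and put $Y=\overline{X}\setminus X$. Let $\mcal{C}$ be the Chow monoid of effective $q$-cycles on $\overline{X}$, and $\mcal{C}_{Y}\subseteq\mcal{C}$ that of $Y$. The cycles of degree at most $e$ form a projective real variety $\mcal{C}_{\leq e}$, open and closed in $\mcal{C}$. For smooth $V$, the monoid $\mcal{C}(V)$ is naturally the monoid of effective cycles in $z_{equi}(\overline{X},q)(V)$; see \cite[\S 1]{Fr} and \cite[\S 4.4]{SV:rel}.

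By definition $\mcal{Z}=\mcal{Z}_{q}(X_{\C})$ has the quotient topology for the map $\mcal{C}(\C)^{2}\to\mcal{Z}$ which sends $(a,b)$ to $(a-b)|_{X_{\C}}$. It is a Hausdorff topological group \cite{LF:qproj, LF:top}. The group $\mcal{R}=\mcal{R}_{q}(X)$ is topologized as a quotient of the subspace $\mcal{Z}^{G}$.

\begin{lemma}\label{quot}
The natural homomorphism $\rho:\mcal{C}(\R)\to\mcal{R}$ is a topological quotient map.
\end{lemma}
\begin{proof}
It is continuous. Let $\mcal{Z}_{\leq e}$ be the image of $\mcal{C}_{\leq e}(\C)^{2}$. An invariant element of $\mcal{Z}_{\leq e}$ is the image of a pair $(a,b)\in\mcal{C}_{\leq e}(\R)^{2}$, namely the closures of its positive and negative parts. Its class in $\mcal{R}$ is $\rho(a+b)$, because $2b$ is averaged. So $\rho$ is onto.

Suppose that $A\subseteq\mcal{R}$ has $\rho^{-1}A$ closed, and let $\widetilde{A}\subseteq\mcal{Z}^{G}$ be the preimage of $A$. Then $\widetilde{A}\cap\mcal{Z}_{\leq e}$ is the image of the compact set $\{(a,b)\in\mcal{C}_{\leq e}(\R)^{2}: a+b\in\rho^{-1}A\}$, so it is closed in $\mcal{Z}$. Since this holds for all $e$, the set $\widetilde{A}$ is closed, and hence so is $A$.
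\end{proof}

Let $\mcal{E}$ be the product of $\mcal{C}_{Y}$ and the Weil restriction of $\mcal{C}_{\C}$, so that $\mcal{E}(V)=\mcal{C}_{Y}(V)\times\mcal{C}(V_{\C})$. Define
\begin{equation*}
\nu:\mcal{E}\to\mcal{C},\qquad \nu(y,b)=y+b+\overline{b}.
\end{equation*}
A bound on the degree of $\nu(y,b)$ bounds the degrees of $y$ and $b$, so each $\nu^{-1}(\mcal{C}_{\leq e})$ is projective. For $a\in\mcal{C}(\R)$ we have $\rho(a)=0$ exactly when every geometrically irreducible component of $a$ not contained in $Y$ has even multiplicity. In other words,
\begin{equation}\label{ker}
\rho^{-1}(0)=\nu(\mcal{E}(\R)).
\end{equation}

Define a presheaf on all of $Sch/\R$ by
\begin{equation*}
F(V)=\coker\big(\nu:\mcal{E}(V)^{+}\to\mcal{C}(V)^{+}\big),
\end{equation*}
where $+$ denotes the Grothendieck group of a monoid. Since $2a=\nu(0,a)$ for $a\in\mcal{C}(V)$, this is a presheaf of $\Z/2$-modules and $\mcal{C}(V)\to F(V)$ is onto. For smooth $V$ the operation $b\mapsto b+\overline{b}$ is $p_{*}$. Therefore
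\begin{equation}\label{Fsm}
F|_{Sm/\R}=r(\overline{X})/r(Y),
\end{equation}
and $F(\R)$ is the group underlying $\mcal{R}$.

\subsection{Comparison}
A section $s\in F(V)$, represented by $a:V\to\mcal{C}$, defines a continuous function $x\mapsto s(x)=\rho(a(x))$ from $V(\R)$ to $\mcal{R}$. Composing it with maps $f:\Delta^{n}_{top}\to V(\R)$ gives a homomorphism of simplicial $\Z/2$-modules
\begin{equation*}
ev:F^{top}\to\sing\mcal{R}.
\end{equation*}
By (\ref{ker}), the zero set $B_{s}=\{x\in V(\R):s(x)=0\}$ is the image of the real points of the projective $V$-scheme $V\times_{\mcal{C}}\mcal{E}$. In particular $B_{s}$ is closed and semialgebraic.

We need two facts of semialgebraic geometry. The finiteness theorem \cite[Theorem 2.7.2]{BCR} says that a closed semialgebraic subset of $\R^{m}$ has the form $\bigcup_{i}\bigcap_{j}\{g_{ij}\geq 0\}$ for finitely many polynomials $g_{ij}$. Brumfiel's theorem (\cite{Br}, see also \cite[Chapter 10]{vdD}) says that the topological quotient of a compact semialgebraic set by a closed semialgebraic equivalence relation can be realized by a semialgebraic map onto a compact semialgebraic set.

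\begin{proposition}\label{ev}
The map $ev:F^{top}\to\sing\mcal{R}$ is a weak equivalence.
\end{proposition}
\begin{proof}
We show that the kernel is acyclic and that the inclusion of the image is a weak equivalence.

\textit{The kernel.} Let $N\subseteq F$ be the subpresheaf of sections $s\in F(V)$ with $B_{s}=V(\R)$. For such a section, $V\times_{\mcal{C}}\mcal{E}\to V$ is a real cover on which $s$ vanishes. So $N$ is negligible, and by Lemma \ref{recog} it suffices to see that $\ker(ev)=N^{top}$.

Clearly $N^{top}\subseteq\ker(ev)$. Conversely let $(f,s)$ represent a simplex of the kernel, so that $f$ maps into $B_{s}$. Write $V$ as the complement, in a projective scheme, of the common zeros of forms $h_{l}$ of the same positive degree. Removing the hypersurface $\sum h_{l}^{2}=0$ loses no real point of $V$, so we may assume that $V$ is affine. Write $B_{s}=\bigcup_{i}\bigcap_{j}\{g_{ij}\geq 0\}$ with $g_{ij}\in\mcal{O}(V)$. Let $W$ be the $V$-scheme obtained by adjoining variables $t_{ij}$ subject to the equation
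\begin{equation*}
\prod_{i}\sum_{j}(g_{ij}-t_{ij}^{2})^{2}=0.
\end{equation*}
Then $W(\R)$ maps into $B_{s}$, so $s|_{W}\in N(W)$. The functions $t_{ij}=\sqrt{|g_{ij}\circ f|}$ lift $f$ continuously to $W(\R)$. Hence $(f,s)$ lies in $N^{top}$.

\textit{The image.} The image of $ev$ is $S=\rho(\sing\mcal{C}(\R))$. Let $\mcal{R}_{\leq e}$ be the quotient space of $\mcal{C}_{\leq e}(\R)$ by the relation $\rho(a)=\rho(b)$. This relation is the zero set of the section $a+b$ of $F$ over $\mcal{C}_{\leq e}\times\mcal{C}_{\leq e}$, so it is closed and semialgebraic. By Brumfiel's theorem, Lemma \ref{lift} applies to the proper surjection $\mcal{C}_{\leq e}(\R)\to\mcal{R}_{\leq e}$.

By Lemma \ref{quot}, $\mcal{R}$ is the colimit of the compact Hausdorff spaces $\mcal{R}_{\leq e}$ along closed embeddings. Hence $\sing\mcal{R}=\bigcup_{e}\sing\mcal{R}_{\leq e}$. Passing to the union over $e$, we find that $S\subseteq\sing\mcal{R}$ is an isomorphism on mod-2 homology. Equivalently, the map of free simplicial modules $\Z/2[S]\to\Z/2[\sing\mcal{R}]$ is a weak equivalence.

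Finally, every simplicial $\Z/2$-module $M$ is naturally a retract of $\Z/2[M]$ as a pointed simplicial set, by $m\mapsto[m]-[0]$ and $\sum[m_{i}]\mapsto\sum m_{i}$. So $S\subseteq\sing\mcal{R}$ is a retract of a weak equivalence, and is therefore a weak equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comp}]
By (\ref{Fsm}) the presheaf $F$ has transfers on $Sm/\R$. Propositions \ref{ev} and \ref{rigid} and Lemma \ref{norm}(3) give, in this order,
\begin{equation*}
\pi_{k}\mcal{R}_{q}(X)\cong H_{k}(F^{top})\cong H_{k}(F(\Delta^{\bullet}))\cong H_{k}\big(r(X)(\Delta^{\bullet})\big).\qedhere
\end{equation*}
\end{proof}

\section{Vanishing Theorem}\label{sec:van}

Let $U$ be a smooth affine real variety of pure dimension $q+c$ with $c\geq 0$. On the site of affine \'etale $U$-schemes consider the complexes of presheaves
\begin{equation*}
K(W)=z(W)(\Delta^{\bullet}),\qquad K'(W)=K(W_{\C}),\qquad L(W)=r(W)(\Delta^{\bullet}).
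\end{equation*}
The first two are complexes of \'etale sheaves, since cycles and their equidimensionality are \'etale local. By Suslin's theorem \cite[Theorem 18.3]{MVW}, the inclusion of $K(W)$ in Bloch's complex of codimension $c$ cycles modulo $2$ is a quasi-isomorphism. Thus $K$ is a model for the motivic complex $\Z/2(c)[2c]$, and $H_{k}(K(W))=H^{2c-k}_{\mcal{M}}(W;\Z/2(c))$ \cite[Lecture 19]{MVW}. As a complex of \'etale sheaves it is quasi-isomorphic to $\mu_{2}^{\otimes c}[2c]$ \cite[Theorem 10.3]{MVW}. In this indexing the mod-2 Beilinson-Lichtenbaum theorem reads as follows.

\begin{theorem}[{\cite{SV:BK}, \cite[\S\S 6--7]{Voev}}]\label{BL}
The natural map $H_{k}(K(U))\to\mathbb{H}^{-k}_{et}(U;K)$ is bijective for $k\geq c$ and injective for $k=c-1$.
\end{theorem}

\begin{proposition}\label{affine}
For $U$ as above, $H_{k}\big(r(U)(\Delta^{\bullet})\big)=0$ for $k\geq c+1$.
\end{proposition}
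\begin{proof}
For a complex of presheaves $M$ with \'etale sheafification $M_{et}$, let $\Phi(M)$ be the homotopy fiber of $M(U)\to R\Gamma_{et}(U;M_{et})$. The functor $\Phi$ takes short exact sequences to exact triangles. Theorem \ref{BL} says that $H_{k}\Phi(K)=0$ for $k\geq c-1$. Direct image along the finite map $U_{\C}\to U$ is exact, so $R\Gamma_{et}(U;K')=R\Gamma_{et}(U_{\C};K)$. Theorem \ref{BL} for $U_{\C}$ therefore says that $H_{k}\Phi(K')=0$ for $k\geq c-1$.

By Lemma \ref{norm}(1) we have exact sequences
\begin{equation*}
0\to K\to K'\to K'/K\to 0,\qquad 0\to K'/K\to K\to L\to 0.
\end{equation*}
The first gives $H_{k}\Phi(K'/K)=0$ for $k\geq c$. The second then gives $H_{k}\Phi(L)=0$ for $k\geq c+1$. But every $W$ has the \'etale cover $W_{\C}\to W$, and $L(W_{\C})=0$ by Lemma \ref{norm}(2). Hence $L_{et}=0$ and $\Phi(L)\simeq L(U)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
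Fix $k\geq\dim X-q+1$. By Theorem \ref{comp} it suffices to show that $H_{k}\big(r(X')(\Delta^{\bullet})\big)=0$ for every closed subvariety $X'\subseteq X$. We use Noetherian induction, the empty case being trivial. Choose a nonempty, smooth, irreducible affine open $U\subseteq X'$. Lemma \ref{norm}(3) gives an exact sequence
\begin{equation*}
H_{k}\big(r(X'\setminus U)(\Delta^{\bullet})\big)\to H_{k}\big(r(X')(\Delta^{\bullet})\big)\to H_{k}\big(r(U)(\Delta^{\bullet})\big).
\end{equation*}
The left group is zero by induction. The right group is zero by Proposition \ref{affine} if $\dim U\geq q$, and because $r(U)=0$ if $\dim U<q$.
\end{proof}

\begin{remark}\label{h90}
Conversely, Theorem \ref{main} has consequences in Milnor $K$-theory. Let $U$ be geometrically irreducible with function field $\kappa$, and pass to the colimit over its nonempty affine open subsets. There $K$ and $K'$ have no homology below degree $c$, and in degree $c$ their homology is mod-2 Milnor $K$-theory \cite[Theorems 3.6 and 5.1]{MVW}. Theorems \ref{main} and \ref{comp} give $H_{c+1}(L)=0$, so $H_{c}(K'/K)\to H_{c}(K)$ is injective. This says that the sequence of restriction and norm maps
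\begin{equation*}
K^{M}_{c}(\kappa)/2\to K^{M}_{c}(\kappa(\sqrt{-1}))/2\to K^{M}_{c}(\kappa)/2
\end{equation*}
is exact. Since Theorem \ref{comp} does not use the Milnor conjecture, any proof of the vanishing theorem yields this statement of Hilbert 90 type in all weights.
\end{remark}

\end{document}
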